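\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,a4wide}

\newcommand{\GN}{\mathbb{N}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\GZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bpsi}{\pmb{\psi}}
\newcommand{\bD}{\pmb{\Delta}}
\newcommand{\binf}{\pmb{\infty}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Doubling criteria for phantom distribution functions\\ of stationary random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
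\maketitle

\begin{abstract}
We prove that a stationary random field on $\GZ^d$ admits a phantom distribution function if, and only if, doubling the volume of a large box asymptotically squares the distribution function of the maximum. No regularity is assumed. This strengthens a criterion of Jakubowski, Rodionov and Soja-Kukie\l a. We show that the strong monotonicity of levels cannot be dropped from their theorem, and we find the rate of dependence that makes it unnecessary. Every strongly mixing field with $\sum_k\alpha(2^k)<\infty$ admits a phantom distribution function, and for $d\geq2$ no weaker rate is sufficient. For index sets of arbitrary shape and ergodic fields we give a criterion that contains no mixing-like condition. Consequences for the extremal index are also derived.
\end{abstract}

\noindent{\em Keywords:} stationary random fields; phantom distribution function; extremal index; strong mixing; van Hove convergence

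\noindent{\em MSClassification 2020:} 60G70, 60G60, 60G10.

\section{Introduction and announcement of results}
\subsection{Phantom distribution functions for sequences}

Let $M_n$ be the maximum of the first $n$ terms of a stationary sequence. Following O'Brien \cite{OBr87}, a distribution function $G$ is called a {\em phantom distribution function} for the sequence if $P(M_n\leq x)-G(x)^n\to0$ uniformly in $x$. When $G$ is the power $F^\theta$ of the marginal distribution function, $\theta$ is the extremal index of Leadbetter \cite{Lea83}.

O'Brien constructed $G$ under mixing assumptions. Necessary and sufficient conditions for the existence of a {\em regular} $G$ (one with $G(v_n)^n\to\gamma\in(0,1)$ for some levels $v_n$) are due to Jakubowski \cite{Jak91,Jak93}. Doukhan, Jakubowski and Lang \cite{DJL15} showed that a regular $G$ can be replaced by a continuous one. They also proved that strong mixing, at any rate, is sufficient when the marginals are continuous.

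\subsection{Phantom distribution functions for random fields}

Throughout, $X=\{X_\bk:\bk\in\GZ^d\}$ is a strictly stationary real random field with marginal distribution function $F$, and $F_*=\sup\{x:F(x)<1\}$. For finite $A\subset\GZ^d$ we put
\[ M_A=\max_{\bk\in A}X_\bk,\qquad Q_x(A)=P(M_A\leq x),\qquad Q_x(\emptyset)=1.\]
We write $Q(A)$ for the function $x\mapsto Q_x(A)$, and $\|\cdot\|$ for the supremum norm in $x$. A vector $\bn$ of non-negative integers is identified with the box $\{\bk:\mathbf1\leq\bk\leq\bn\}$, of volume $\bn^*=n_1\cdots n_d$. The symbol $\bn\to\binf$ means that $\min_i n_i\to\infty$.

A distribution function $G$ is a (global) {\em phantom distribution function} for $X$ if
\begin{equation}\label{eq:def}
\big\|Q(\bn)-G^{\bn^*}\big\|\to0,\quad\text{as }\bn\to\binf.
\end{equation}
This definition comes from \cite{JS}, where (\ref{eq:def}) is verified for $m$-dependent fields and several related models. The general theory is due to Jakubowski, Rodionov and Soja-Kukie\l a \cite{JRS}, whose terminology we use. A {\em monotone curve} is a coordinatewise non-decreasing sequence $\bpsi(n)\to\binf$ of distinct points of $\GN^d$ with $\bpsi(n+1)^*/\bpsi(n)^*\to1$. If (\ref{eq:def}) holds for $\bn=\bpsi(n)$, then $G$ is a phantom distribution function {\em along} $\bpsi$. For the diagonal $\bD(n)=(n,\ldots,n)$ it is called {\em sectorial}. A field of levels is {\em strongly monotone} if it has the form $v_{\bn^*}$ for a non-decreasing sequence $\{v_k\}$. The main result of \cite{JRS} reads as follows.

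\begin{theo}[{\cite[Theorem 1.2]{JRS}}]\label{th:JRS}
$X$ admits a continuous phantom distribution function if, and only if, there are $\gamma\in(0,1)$ and a non-decreasing sequence $\{v_k\}$ such that
\begin{equation}\label{eq:level}
P(M_\bn\leq v_{\bn^*})\to\gamma,\quad\text{as }\bn\to\binf,
\end{equation}
and Condition $\mathbf B_T^{\bpsi}$ holds for every monotone curve $\bpsi$ and every $T>0$. The latter means that, with $v=v_{\bpsi(n)^*}$,
\[ \max_{\bp(1)+\bp(2)\leq T\bpsi(n)}\Big|Q_v\big(\bp(1)+\bp(2)\big)-\prod_{\mathbf i\in\{1,2\}^d}Q_v\big(p_1(i_1),\ldots,p_d(i_d)\big)\Big|\xrightarrow[n\to\infty]{}0.\]
\end{theo}

The same paper points to the strong monotonicity of levels as the main obstacle in applications. It also constructs a Gaussian field with a sectorial but no global phantom distribution function. Other work on maxima of fields treats a prescribed sequence of boxes \cite{SK19}, of finite unions of convex bodies \cite{RNS}, or of more general sets under regular variation \cite{PW}.

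We address three questions. How much of Theorem \ref{th:JRS} is really needed? When can the strong monotonicity be dispensed with? Does strong mixing guarantee a phantom distribution function, as it does for sequences?

\subsection{Doubling criteria}

For a monotone curve $\bpsi$ let $N_{\bpsi}(x)=\inf\{n:Q_x(\bpsi(n))<1/e\}$, with $\inf\emptyset=\infty$, and
\begin{equation}\label{eq:G}
G_{\bpsi}(x)=\begin{cases}0,&\text{if }N_{\bpsi}(x)=1,\\ \exp\big(-1/\bpsi(N_{\bpsi}(x))^*\big),&\text{if }1<N_{\bpsi}(x)<\infty,\\ 1,&\text{if }N_{\bpsi}(x)=\infty.\end{cases}
\end{equation}
The function $N_{\bpsi}$ is non-decreasing and right-continuous, equals $1$ near $-\infty$ and tends to $\infty$ at $+\infty$. Hence $G_{\bpsi}$ is a distribution function.

Our first criterion involves neither levels nor curves, and it covers all phantom distribution functions, continuous or not.

\begin{theo}\label{th:main}
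Let $d\geq1$. The field $X$ admits a phantom distribution function if, and only if,
\begin{equation}\label{eq:doubling}
\sup_{x\in\GR}\big|P(M_\bm\leq x)-P(M_\bn\leq x)^2\big|\to0,\quad\text{as }\bm,\bn\to\binf,\ \ \bm^*=2\bn^*.
\end{equation}
In that case $G_{\bD}$ is a phantom distribution function, and a continuous one exists if, and only if, $\sup_xP(M_\bn=x)\to0$ as $\bn\to\binf$.
\end{theo}

For $d=1$ the criterion is simply $\|Q(2n)-Q(n)^2\|\to0$, which appears to be new even there. In terms of levels we have the following.

\begin{theo}\label{th:levels}
$X$ admits a continuous phantom distribution function if, and only if, there are $\gamma\in(0,1)$ and a non-decreasing sequence $\{v_k\}$ such that (\ref{eq:level}) holds and, for each $t>0$,
\begin{equation}\label{eq:first}
Q_{v_{\bn^*}}\big(2\lfloor tn_1\rfloor,n_2,\ldots,n_d\big)-Q_{v_{\bn^*}}\big(\lfloor tn_1\rfloor,n_2,\ldots,n_d\big)^2\to0,\quad\text{as }\bn\to\binf.
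\end{equation}
\end{theo}

\begin{rem}
Every sequence $\bn\to\binf$ has a subsequence lying on a monotone curve: extract an increasing subsequence and join its terms by unit steps. Hence (\ref{eq:first}) is the special case $\bp(1)=(\lfloor tn_1\rfloor,n_2,\ldots,n_d)$, $\bp(2)=(\lfloor tn_1\rfloor,0,\ldots,0)$ of Condition $\mathbf B_T^{\bpsi}$. Of all the decompositions in Theorem \ref{th:JRS}, only the cut into two equal halves in one fixed direction is needed.
\end{rem}

One might also hope to bound $T$, or to use the diagonal only. Neither is possible.

\begin{prop}\label{prop:lattice}
Let $d\geq2$ and $T\in\GN$. There is an ergodic field without a phantom distribution function for which, with suitable non-decreasing $\{v_k\}$, relation (\ref{eq:level}) holds, Condition $\mathbf B_T^{\bpsi}$ holds for every $\bpsi$, and Condition $\mathbf B_{T'}^{\bD}$ holds for every $T'>0$.
\end{prop}

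\subsection{Directional and global phantom distribution functions}

Relation (\ref{eq:doubling}), like strong monotonicity, compares boxes of very different shapes. We now look for conditions that compare a box only with its two halves. Let $\bn^{(i)}$ be $\bn$ with the $i$-th coordinate doubled, and define the {\em doubling defect}
\[ \delta(r)=\sup\big\{\|Q(\bn^{(i)})-Q(\bn)^2\|:\ \bn\geq\bD(r),\ 1\leq i\leq d\big\}.\]

\begin{theo}\label{th:defect}
\begin{description}
\item{\rm(i)} $X$ admits a phantom distribution function along every monotone curve if, and only if, $\delta(r)\to0$. Along $\bpsi$ one can then take $G_{\bpsi}$.
\item{\rm(ii)} If $\sum_k\delta(2^k)<\infty$, then $X$ admits a global phantom distribution function.
\end{description}
If $F$ is continuous, these functions can be chosen continuous.
\end{theo}

Let $\alpha(r)$ be the supremum of $|P(E\cap E')-P(E)P(E')|$ over $1\leq i\leq d$ and events $E\in\sigma(X_\bk:k_i\leq0)$, $E'\in\sigma(X_\bk:k_i\geq r)$. We call $X$ {\em strongly mixing} if $\alpha(r)\to0$. We shall see that always
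\begin{equation}\label{eq:da}
\delta(r)\leq\alpha\big(\lceil\sqrt r\,\rceil\big)+r^{-1/2}.
\end{equation}
Together with Theorem \ref{th:defect} this gives the following.

\begin{corol}\label{cor:mix}
A strongly mixing field admits a phantom distribution function along every monotone curve. If $\sum_k\alpha(2^k)<\infty$, it admits a global one.
\end{corol}

So the rate $\alpha(r)=O((\ln r)^{-1-\varepsilon})$ is enough, whatever the marginals. Unlike for sequences, some rate is required, and summability is exactly the right one.

\begin{theo}\label{th:sharp}
Let $d\geq2$ and let $a_r\downarrow0$ satisfy $\sum_ka_{2^k}=\infty$. There is a stationary field with continuous $F$ such that
\begin{description}
\item{\rm(i)} $\alpha(r)\leq a_r$ and $\delta(r)\leq a_r+r^{-1/2}$ for all $r\in\GN$;
\item{\rm(ii)} $F^{2/3}$ is a sectorial phantom distribution function, $F$ is a phantom distribution function along another monotone curve, and there is no global phantom distribution function.
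\end{description}
\end{theo}

\begin{rem}
For this field let $v_\bn=\min\{x:Q_x(\bn)=\gamma\}$. These levels are coordinatewise non-decreasing. By Lemma \ref{lem:local} below, $Q_{v_\bn}(\lfloor t_1n_1\rfloor,\ldots,\lfloor t_dn_d\rfloor)\to\gamma^{t_1\cdots t_d}$, and by monotonicity the convergence is uniform on $[0,T]^d$. So Condition $\mathbf B_T^{\bpsi}$ holds at the levels $v_{\bpsi(n)}$ for all $T$ and $\bpsi$. Hence Theorem \ref{th:JRS} fails if strong monotonicity is weakened to monotonicity, even for strongly mixing fields.
\end{rem}

\begin{rem}
Summability is optimal as a condition on the rate. We do not claim that it is necessary for an individual field; the exact condition is (\ref{eq:doubling}). The same series, for the maximal correlation coefficient, occurs in Ibragimov's central limit theorem \cite{Ibr75}. Bradley \cite{Bra93} showed that for $d\geq2$ strong mixing conditions of the present type are equivalent to their $\rho$-mixing counterparts. We do not use his theorem, but Lemma \ref{lem:amp} borrows his idea of using many distant translates.
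\end{rem}

\subsection{Index sets of arbitrary shape}

Let $\partial A$ be the set of points of $A$ that have a nearest neighbour outside $A$. We write $A\to\infty$ if $|\partial A|/|A|\to0$ (van Hove convergence). The sets need not be connected or nested, and their diameters are unrestricted. For boxes this is the same as $\bn\to\binf$.

\begin{defin}
$G$ is a {\em shape-free} phantom distribution function for $X$ if $\|Q(A)-G^{|A|}\|\to0$ as $A\to\infty$.
\end{defin}

For this stronger notion and ergodic fields, the counterpart of (\ref{eq:level}) is sufficient by itself. Proposition \ref{prop:lattice} shows that this is false for boxes.

\begin{theo}\label{th:shape}
$X$ admits a continuous shape-free phantom distribution function if, and only if, there are $\gamma\in(0,1)$ and a non-decreasing sequence $\{v_k\}$ such that
\begin{align}
P(M_A\leq v_k)&\to\gamma,\quad\ \text{as }A\to\infty,\ |A|=k,\label{eq:E1}\\
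P(M_A\leq v_k)&\to\gamma^2,\quad\text{as }A\to\infty,\ |A|=2k.\label{eq:E2}
\end{align}
If $X$ is ergodic, (\ref{eq:E2}) can be omitted.
\end{theo}

This is in the spirit of R\'enyi's characterization of the Poisson process by avoidance probabilities \cite{Ren67}, except that only one or two volumes are tested. The summable rate of mixing also yields the stronger notion.

\begin{theo}\label{th:vanHove}
If $d\geq2$ and $\sum_k\alpha(2^k)<\infty$, then $G_{\bD}$ is a shape-free phantom distribution function. If $F$ is continuous, it can be replaced by a continuous one.
\end{theo}

\subsection{Examples}

Here we prove Theorem \ref{th:sharp} and Proposition \ref{prop:lattice}. We use the following elementary consequence of monotonicity.
\begin{description}
\item{(P)} Let $G_n,H_n$ be distribution functions. Suppose that for each $c$ in a dense subset of $(0,1)$ there are $x_n$ with $G_n(x_n)\to c$ and $H_n(x_n)\to c$. Then $\|G_n-H_n\|\to0$.
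\end{description}

\subsubsection{Poisson cluster fields}

A {\em cluster} is a pair $(h,S)$, where $h\in\GN$ is its height and $S\subset\GZ^d$ is finite and non-empty. Let $\mu$ be a translation invariant measure on clusters with $\mu\{(h,S):\mathbf0\in S\}<\infty$. Take independent Poisson variables $\xi_{h,S}$ with means $\mu(h,S)$ and, independently of them, i.i.d.\ variables $U_\bk$ uniform on $(0,1)$. With $\max\emptyset=0$, set
\[ X_\bk=U_\bk+\max\{h:\ \xi_{h,S}>0\text{ for some }S\ni\bk\}.\]
This field is a factor of an i.i.d.\ field, so it is stationary and ergodic. Its marginals are continuous, and
\begin{equation}\label{eq:cluster}
-\ln Q_j(A)=\mu\{(h,S):\ h\geq j,\ S\cap A\neq\emptyset\},\quad j\in\GN.
\end{equation}
We put $w_h=1/(h(h+1))$, so that $\sum_{h\geq j}w_h=1/j$.

\subsubsection{The field of Theorem \ref{th:sharp} and its maxima}

Let $b_r=a_{r^2}$. Then $\sum_kb_{2^k}=\infty$, that is, $\sum_ub_u/u=\infty$. So for each $l\in\GN$ there is a probability vector $p^{(l)}$, supported in a finite interval $[l,R_l]$, with $p^{(l)}(u)\leq b_u/(\pi u)$. Choose integers $l(h)\to\infty$ with increments $0$ or $1$, growing so slowly that $R_{l(h)}\leq\ln h$ for large $h$. Put $p_h=p^{(l(h))}$. The clusters are singletons and pairs:
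\[ \mu(h,\{\bk\})=w_h,\qquad\mu(h,\{\bk,\bk+u\be_1\})=w_hp_h(u),\quad u\in\GN,\]
where $\be_i$ is the $i$-th unit vector. Exactly $\bn^*(2-(1-u/n_1)_+)$ pairs of length $u$ meet the box $\bn$. Hence by (\ref{eq:cluster}) we have $F(j)=e^{-3/j}$ and
\[ -\ln Q_j(\bn)=\bn^*\sum_{h\geq j}w_h\big(3-f_h(n_1)\big),\qquad f_h(n)=\sum_up_h(u)(1-u/n)_+.\]

Let $t>0$ and $j=\lfloor n^d/t\rfloor$. For large $n$ and $j\leq h\leq j^2$ we have $1\geq f_h(n)\geq1-2(\ln j)/n$. The heights above $j^2$ have total weight at most $j^{-2}$. So $Q_j(\bD(n))\to e^{-2t}$, and by (P) the function $F^{2/3}$ is a sectorial phantom distribution function.

Now take the monotone curve $\bpsi(n)=(l(n),n^2,\ldots,n^2)$. For $h\geq n$ we have $f_h(l(n))=0$, so $Q_j(\bpsi(n))=F(j)^{\bpsi(n)^*}$ for all integers $j\geq n$. Since $\bpsi(n)^*\geq n^2$, we can apply (P) with $j=\lfloor\bpsi(n)^*/t\rfloor$. Thus $F$ is a phantom distribution function along $\bpsi$.

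At the level $j=\bpsi(n)^*$, the box $\bpsi(n)$ gives the limit $e^{-3}$, while a cube of volume asymptotic to $j$ gives $e^{-2}$. This rules out (\ref{eq:def}) and proves part (ii).

\subsubsection{The rate of mixing}

We show that $\alpha(r)\leq b_r$. In view of (\ref{eq:da}) this proves part (i). We may assume $b_r\leq1$. Distinct lines parallel to $\be_1$ are independent, so only the first direction matters.

Let $s$ range over the pairs $(h,\bk)$ with $k_1\leq0$, and $t$ over those with $k_1\geq r$. Denote by $\xi_s,\xi_t$ the Poisson variables of the corresponding singletons. Denote by $\xi_{st}$ the variable of the cluster formed by $s$ and $t$, and by $\nu_{st}$ its mean. Both are zero unless $s$ and $t$ have the same height and lie on the same line. Put
\[ V_s=\xi_s+\sum_t\xi_{st},\qquad W_t=\xi_t+\sum_s\xi_{st}.\]
Each of the families $V$ and $W$ consists of independent Poisson variables. Their means $\lambda_s,\lambda_t$ lie in $[w_h,2w_h]$, where $h$ is the height.

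Every other ingredient of the construction affects at most one of the two half-spaces. So for events $E,E'$ as in the definition of $\alpha(r)$,
\[ P(E\cap E')-P(E)P(E')=\Cov\big(P(E\mid V),P(E'\mid W)\big).\]
It is therefore enough to show that
\begin{equation}\label{eq:rho}
|\Cov(f,g)|\leq b_r\sqrt{\Var f\,\Var g},\qquad f\in L^2(\sigma(V)),\ \ g\in L^2(\sigma(W)).
\end{equation}

The matrix $K_{st}=\nu_{st}/\sqrt{\lambda_s\lambda_t}$ is block diagonal, with one block for each height and line. Within a block, if $s$ and $t$ have first coordinates $-i$ and $r+j$, then
\[ 0\leq K_{st}\leq p_h(r+i+j)\leq\frac{b_r}{\pi(i+j+1)}.\]
Hilbert's inequality \cite[Chapter IX]{HLP} says that the matrix $(1/(i+j+1))_{i,j\geq0}$ has norm at most $\pi$ on $\ell^2$. Hence $K$ has norm at most $b_r$.

We finish with the standard Fock space computation (cf.\ \cite{LP11}). For finitely supported real $\varphi$ let
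\[ \mathcal E(\varphi)=\prod_s\big(1+\varphi_s/\sqrt{\lambda_s}\big)^{V_s}\exp\big(-\sqrt{\lambda_s}\,\varphi_s\big),\]
and define $\mathcal E'(\chi)$ in the same way from $W$. The Poisson generating function gives
\[ E\,\mathcal E(\varphi)=1,\qquad E\,\mathcal E(\varphi)\mathcal E(\tilde\varphi)=e^{\langle\varphi,\tilde\varphi\rangle},\qquad E\,\mathcal E(\varphi)\mathcal E'(\chi)=e^{\langle\varphi,K\chi\rangle},\]
and the first two identities hold for $\mathcal E'$ too. For finite sums $f=\sum_ic_i\mathcal E(\varphi_i)$ and $g=\sum_jc_j'\mathcal E'(\chi_j)$ put $f_m=\sum_ic_i\varphi_i^{\otimes m}$ and $g_m=\sum_jc'_j\chi_j^{\otimes m}$. Then
\[ \Var f=\sum_{m\geq1}\frac{\langle f_m,f_m\rangle}{m!},\quad\Var g=\sum_{m\geq1}\frac{\langle g_m,g_m\rangle}{m!},\quad\Cov(f,g)=\sum_{m\geq1}\frac{\langle f_m,K^{\otimes m}g_m\rangle}{m!}.\]
The norm of $K^{\otimes m}$ is at most $b_r^m\leq b_r$, so the Cauchy--Schwarz inequality gives (\ref{eq:rho}) for such $f,g$. These sums are dense in the respective $L^2$ spaces, by martingale convergence and the uniqueness of generating functions. Theorem \ref{th:sharp} is proved.

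\subsubsection{The field of Proposition \ref{prop:lattice}}

Let $\mathcal L\subset\GR^d$ be a lattice such that $|y_1\cdots y_d|\geq1$ for all non-zero $\mathbf y\in\mathcal L$, and let $D$ be its covolume. One can take the canonical embedding of the ring of integers of a totally real number field of degree $d$. In this example put $l(h)=\lceil h^{1/(2d)}\rceil$ and $\Pi_h=[0,l(h))\times[0,h^2)^{d-1}$. By averaging, some translate of $h^{1/d}\mathcal L$ has at least $\operatorname{vol}(\Pi_h)/(Dh)$ points in $\Pi_h$. Let $S_h$ be the set of their coordinatewise integer parts.

If two of these points have integer parts in a translate of the box $\bn$, then
\begin{equation}\label{eq:two}
h<\min\{n_1,l(h)\}\,n_2\cdots n_d.
\end{equation}
Taking $\bn=\mathbf1$ we see that the integer parts are distinct. We let $\mu(h,S_h+\bz)=w_h/|S_h|$ for $\bz\in\GZ^d$.

For the box $\bn$, the height $h$ contributes at most $w_h\bn^*$ to (\ref{eq:cluster}), with equality when (\ref{eq:two}) fails. Therefore $Q_j(\bn)=\exp(-\bn^*/j)$ in two cases:
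\begin{itemize}
\item when $\bn^*\leq j$;
\item when all $n_i\leq Cj^{1/d}$, where $C$ is fixed and $j$ is large.
\end{itemize}
Take $v_k=T^dk$. The first case gives (\ref{eq:level}), with $\gamma=\exp(-T^{-d})$, and Condition $\mathbf B_T^{\bpsi}$ for every $\bpsi$. The second gives Condition $\mathbf B_{T'}^{\bD}$ for every $T'$.

Now fix $t\in\GN$, let $j\geq t$ and consider $\bn=(l(j),m,\ldots,m)$ with $m=\lfloor(tj/l(j))^{1/(d-1)}\rfloor$. Then $\bn\to\binf$, $\bn^*\leq tj$ and $\bn^*\sim tj$ as $j\to\infty$. For $h\geq j$ the sides of $\bn$ do not exceed those of $\Pi_h$, so at most $2^d\operatorname{vol}(\Pi_h)$ translates of $S_h$ meet $\bn$. Hence
\[ -\ln Q_j(\bn)\leq\sum_{j\leq h<tj}\frac{2^dD}{h+1}+\frac{\bn^*}{tj}\leq2^dD\ln t+1.\]
A phantom distribution function $G$ would satisfy $G(j)^j\to1/e$, as cubes show, and this would force $-\ln Q_j(\bn)\to t$. For large $t$ we have a contradiction. Proposition \ref{prop:lattice} is proved.

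\subsection{Extremal indices}

As in \cite{JS,JRS}, a number $\theta\in(0,1]$ is the {\em extremal index} of $X$ if $F^\theta$ is a phantom distribution function. Theorem \ref{th:sharp} shows that in a strongly mixing field the index can take different values along different curves. Let
\[ \theta_L(x)=\frac{P(M_{\bD(L)}>x)}{L^d\,(1-F(x))},\qquad x<F_*,\ L\in\GN.\]

\begin{corol}\label{cor:index}
Assume that $F(F_*-)=1$.
\begin{description}
\item{\rm(i)} $X$ has the extremal index $\theta\in(0,1]$ if, and only if, (\ref{eq:doubling}) holds and $N_{\bD}(x)^d(1-F(x))\to1/\theta$ as $x\uparrow F_*$.
\item{\rm(ii)} Let $d\geq2$ and $\sum_k\alpha(2^k)<\infty$. Suppose that $\theta_L=\lim_{x\uparrow F_*}\theta_L(x)$ exists for every $L$. Then $\theta=\lim_L\theta_L$ exists and is positive, and $F^\theta$ is a shape-free phantom distribution function.
\end{description}
\end{corol}

The limits $\theta_L$ exist, for instance, for non-negative regularly varying fields (see \cite{WS} for this class). Notice that part (ii) assumes no anti-clustering condition.

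\section{Proofs}

\subsection{Convexity and doubling}

The first lemma is a lattice version of a classical property of stationary point processes (cf.\ \cite{BL66}).

\begin{lem}\label{lem:convex}
Fix $x$, $i$ and the sides $n_j$, $j\neq i$. Let $q(m)$ be the value of $Q_x(\bn)$ for $n_i=m$. Then $(1-q(m))/m$ is non-increasing and $0\leq q(m-1)-q(m)\leq1/m$. Consequently
\begin{equation}\label{eq:lip}
\|Q(\bm)-Q(\bn)\|\leq\sum_{i=1}^d|\ln(m_i/n_i)|,\qquad\bm,\bn\in\GN^d.
\end{equation}
\end{lem}
\begin{proof}
Let $Z_m$ be the maximum over the slice $k_i=m$, $1\leq k_j\leq n_j$ for $j\neq i$. By stationarity
\[ q(m-1)-q(m)=P(Z_0>x,\ Z_{-1}\leq x,\ldots,Z_{-m+1}\leq x),\]
which is non-increasing in $m$. The number $(1-q(m))/m$ is the average of the first $m$ of these differences. This gives the first two claims, and summation gives (\ref{eq:lip}).
\end{proof}

\begin{lem}\label{lem:key}
Let $\bn(j)\to\binf$, $x_j\in\GR$ and $1\leq i\leq d$. Let $\phi_j(t)$ be the value of $Q_{x_j}$ on the box obtained from $\bn(j)$ by replacing its $i$-th side with $\lfloor tn_i(j)\rfloor$. If $\phi_j(2t)-\phi_j(t)^2\to0$ for every $t>0$, then $\phi_j(t)-\phi_j(1)^t\to0$ uniformly on compact subsets of $(0,\infty)$.
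\end{lem}
\begin{proof}
By (\ref{eq:lip}), $|\phi_j(s)-\phi_j(t)|\leq|\ln(s/t)|+o(1)$ uniformly on compact sets. So every subsequence has a further subsequence converging locally uniformly to some $\phi$. It suffices to show that $\phi(t)=\phi(1)^t$.

We have $\phi(2t)=\phi(t)^2$, and both $\phi(t)$ and $\lambda(t)=(1-\phi(t))/t$ are non-increasing. If $\phi(t_0)=0$ for some $t_0$, then $\phi(2^{-k}t_0)=0$ for all $k$, and so $\phi\equiv0$. Otherwise, for every $t>0$,
\[ \lambda(0+)=\lim_{k\to\infty}\lambda(2^{-k}t)=\lim_{k\to\infty}\frac{1-\phi(t)^{2^{-k}}}{2^{-k}t}=-\frac{\ln\phi(t)}t.\]
The left-hand side does not depend on $t$.
\end{proof}

\begin{lem}\label{lem:local}
Suppose that $\delta(r)\to0$. If $\bm,\bn\to\binf$ and all ratios $m_i/n_i$ stay in a compact subset of $(0,\infty)$, then $\|Q(\bm)-Q(\bn)^{\bm^*/\bn^*}\|\to0$.
\end{lem}
\begin{proof}
By (\ref{eq:lip}) and $\delta(r)\to0$, the assumption of Lemma \ref{lem:key} holds for all choices of $\bn(j)$, $x_j$ and $i$. Pass from $\bn$ to $\bm$ by changing one side at a time, and use the uniform continuity of $(u,t)\mapsto u^t$ on $[0,1]\times[1/C,C]$.
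\end{proof}

\subsection{Proof of Theorem \ref{th:defect} (i)}

Suppose that $\delta(r)\not\to0$. Then there are $\varepsilon>0$, $i$ and $\bn(j)\to\binf$ with $\|Q(\bn(j)^{(i)})-Q(\bn(j))^2\|>\varepsilon$ and $\bn(j)^{(i)}\leq\bn(j+1)$. Joining the points $\bn(1),\bn(1)^{(i)},\bn(2),\ldots$ by unit steps we get a monotone curve. No phantom distribution function can exist along it.

Conversely, let $\delta(r)\to0$, fix $\bpsi$ and write $N=N_{\bpsi}$. For $x<F_*$ the limit $q$ of $Q_x(\bn)$ as $\bn\to\binf$ exists by monotonicity. It satisfies $q=q^2$ and $q\leq F(x)<1$, so $q=0$. Thus $N(x)<\infty$ precisely when $x<F_*$.

Take $n_j\to\infty$ and arbitrary $x_j$, and put $N_j=N(x_j)$. We have to show that
\[ Q_{x_j}(\bpsi(n_j))-G_{\bpsi}(x_j)^{\bpsi(n_j)^*}\to0.\]
After passing to a subsequence, one of the following three cases occurs.

(a) $N_j=\infty$ for all $j$. Then both terms equal $1$.

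(b) $N_j$ is constant and finite. The second term tends to $0$. For each $K\in\GN$ we eventually have $\lfloor\bpsi(n_j)/K\rfloor\geq\bpsi(N_j)$. So by Lemma \ref{lem:local}
\[ Q_{x_j}(\bpsi(n_j))=Q_{x_j}\big(\lfloor\bpsi(n_j)/K\rfloor\big)^{K^d}+o(1)\leq e^{-K^d}+o(1),\]
and the first term tends to $0$ as well.

(c) $N_j$ is finite, $N_j\to\infty$ and $\bpsi(n_j)^*/\bpsi(N_j)^*\to t\in[0,\infty]$. The second term tends to $e^{-t}$. We have $Q_{x_j}(\bpsi(N_j))<1/e\leq Q_{x_j}(\bpsi(N_j-1))$, so (\ref{eq:lip}) gives $Q_{x_j}(\bpsi(N_j))\to1/e$. The boxes on a monotone curve are nested, so a bounded ratio of volumes implies bounded ratios of sides. Hence for $0<t<\infty$ the first term tends to $e^{-t}$ by Lemma \ref{lem:local}.

Finally, for every $s\in(0,\infty)$ there are $n_j'$ with $\bpsi(n_j')^*/\bpsi(N_j)^*\to s$, and for them $Q_{x_j}(\bpsi(n'_j))\to e^{-s}$. Comparing $n_j$ with $n_j'$ settles the cases $t=0$ and $t=\infty$. \qed

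\subsection{Continuous versions}

The two lemmas below use the interpolation of step functions from \cite{DJL15}.

\begin{lem}\label{lem:cont}
Suppose that $\delta(r)\to0$, and that $\|Q(A)-G_{\bpsi}^{|A|}\|\to0$ as $A\to\infty$ within some family of sets. A continuous distribution function with the same property exists if, and only if, $\sup_xP(M_A=x)\to0$ within this family.
\end{lem}
\begin{proof}
If two distribution functions are uniformly close, so are their jumps. This gives the necessity. It also shows that under the stated condition the largest jump $J_A$ of $G_{\bpsi}^{|A|}$ tends to $0$.

For each $x<F_*$ the step function $G_{\bpsi}$ has finitely many jumps in $(-\infty,x]$. It cannot have finitely many altogether, for then $J_A\to1$. So its jump points form a sequence $y_l\uparrow F_*$, and $G_{\bpsi}(y_l)\to1$. Let $G$ interpolate linearly between $(y_1-1,0)$ and the points $(y_l,G_{\bpsi}(y_l))$, with $G=0$ to the left of $y_1-1$ and $G=1$ on $[F_*,\infty)$. Then $G$ is continuous and $\|G^{|A|}-G_{\bpsi}^{|A|}\|\leq J_A$.
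\end{proof}

If $F$ is continuous, then $M_A$ has no atoms. So Lemma \ref{lem:cont} accounts for the claims on continuity in Theorems \ref{th:main}, \ref{th:defect} and \ref{th:vanHove}.

\begin{lem}\label{lem:levels}
Let $\mathcal A$ be the family of all boxes or the family of all finite sets. Let $\gamma\in(0,1)$ and let $\{v_k\}$ be non-decreasing. Suppose that $Q_{v_k}(A)\to\gamma^t$ whenever $A\to\infty$ in $\mathcal A$ and $|A|/k$ tends to a positive rational $t$. Then there is a continuous distribution function $G$ with $\|Q(A)-G^{|A|}\|\to0$ as $A\to\infty$ in $\mathcal A$.
\end{lem}
\begin{proof}
Using cubes of volume asymptotic to $k$, we see that $v_k<v_{\lfloor tk\rfloor}$ for each rational $t>1$ and all large $k$. Let $y_1<y_2<\ldots$ be the distinct values of $v_k$, and let $k_l$ be the first index at which $y_l$ is taken. Then $k_{l+1}/k_l\to1$. Choose a continuous distribution function $G$ with $G(y_l)=\gamma^{1/k_l}$, so that $G(v_k)^k\to\gamma$. At the point $v_{\lfloor|A|/t\rfloor}$ both $Q(A)$ and $G^{|A|}$ converge to $\gamma^t$, and (P) applies.
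\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:defect} (ii)}

Call a box {\em dyadic} if its sides are powers of $2$. Call it {\em balanced} if it is dyadic and its longest side is at most twice its shortest side.

\begin{prop}\label{prop:dyadic}
Suppose that $\delta(r)\to0$. Suppose also that to each dyadic $\bn$ one can assign a balanced $\widehat\bn$ of the same volume so that $\|Q(\bn)-Q(\widehat\bn)\|\to0$ as $\bn\to\binf$. Then $G_{\bD}$ is a global phantom distribution function.
\end{prop}
\begin{proof}
For arbitrary $\bn\to\binf$ let $\bm$ be the dyadic box with $\bm\leq\bn\leq2\bm-\mathbf1$, and let $l$ be the shortest side of $\widehat\bm$. Up to errors tending to $0$ uniformly in $x$,
\[ Q(\bn)\approx Q(\bm)^{\bn^*/\bm^*}\approx Q(\widehat\bm)^{\bn^*/\bm^*}\approx Q(\bD(l))^{\bn^*/l^d}\approx G_{\bD}^{\bn^*}.\]
The first and third steps follow from Lemma \ref{lem:local}, the second from the assumption, and the last from Theorem \ref{th:defect} (i). All exponents of $Q$ lie in $[1,4^d]$.
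\end{proof}

Clearly (\ref{eq:def}) implies (\ref{eq:doubling}). Conversely, (\ref{eq:doubling}) gives $\delta(r)\to0$. Let $\bn$ be dyadic, let $\widehat\bn$ be any balanced box of the same volume, and let $\bp$ be $\bn$ with one side halved. By (\ref{eq:doubling}), both $Q(\bn)$ and $Q(\widehat\bn)$ are uniformly close to $Q(\bp)^2$. Proposition \ref{prop:dyadic} and Lemma \ref{lem:cont} now give Theorem \ref{th:main}.

Next assume that $\sum_k\delta(2^k)<\infty$. Let $\bn$ be dyadic but not balanced, with shortest side $2^k$. Halve a longest side to get $\bp\geq\bD(2^k)$, and then double a shortest side of $\bp$ to get $\bn'$. Both $\bn$ and $\bn'$ are of the form $\bp^{(i)}$, so
\[ \|Q(\bn)-Q(\bn')\|\leq2\delta(2^k).\]
This step preserves the volume, creates no side shorter than $2^k$, and reduces the number of sides equal to $2^k$ by one. When we iterate it, each $k$ is used at most $d$ times, and we end at a balanced box $\widehat\bn$. Thus
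\[ \|Q(\bn)-Q(\widehat\bn)\|\leq2d\sum_{k:\,2^k\geq\min_in_i}\delta(2^k)\to0,\quad\text{as }\bn\to\binf.\]
Proposition \ref{prop:dyadic} gives Theorem \ref{th:defect} (ii). \qed

\subsection{Proof of Theorem \ref{th:levels}}

For the necessity take $v_k=\min\{x:G(x)^k=\gamma\}$. Conversely, (\ref{eq:level}), (\ref{eq:first}), (\ref{eq:lip}) and Lemma \ref{lem:key} show that
\begin{equation}\label{eq:ray}
Q_{v_{\bn^*}}(m_1,n_2,\ldots,n_d)\to\gamma^t,\quad\text{if }\bn\to\binf\text{ and }m_1/n_1\to t\in(0,\infty).
\end{equation}
Let $\bm\to\binf$ and $\bm^*/k\to t$. Put $a=\lfloor k/(m_2\cdots m_d)\rfloor$, so that $m_1/a\to t$. The number $k$ lies between the volumes of $(a,m_2,\ldots,m_d)$ and $(a+1,m_2,\ldots,m_d)$. Apply (\ref{eq:ray}) with $\bn$ equal to each of these two boxes. By the monotonicity of the levels we get $Q_{v_k}(\bm)\to\gamma^t$, and Lemma \ref{lem:levels} completes the proof. \qed

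\subsection{Proof of inequality (\ref{eq:da})}

We use the notation of Lemma \ref{lem:convex}. Let $m\geq r$ and $g=\lceil\sqrt r\,\rceil$. Let $p$ be the probability that $Z_j\leq x$ for all $j\in[1,m]\cup[m+g,2m+g-1]$. Then $|p-q(m)^2|\leq\alpha(g)$. By Lemma \ref{lem:convex},
\[ 0\leq p-q(2m+g-1)\leq q(m)-q(m+g-1)\leq\frac{g-1}m,\qquad0\leq q(2m)-q(2m+g-1)\leq\frac{g-1}m.\]
Hence $|q(2m)-p|\leq(g-1)/m\leq r^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{th:shape}}

The necessity follows as in Theorem \ref{th:levels}. For the sufficiency we check the assumption of Lemma \ref{lem:levels}. All sets below depend on $k$, which tends to infinity along an arbitrary subsequence. We say that $A$ has {\em size} $t$ if $|A|/k\to t$ and $|\partial A|/k\to0$. There are sets of any prescribed cardinality $O(k)$ with boundary $o(k)$: take a cube and add $o(k)$ points.

Let $\mathcal I$ be the $\sigma$-field of shift invariant events and put $Y(A)=P(M_A\leq v_k\mid\mathcal I)$. For fixed $k$, the mean ergodic theorem shows that the averages of $Y(A\cup(B+\bz))$, over $\bz$ in growing cubes, converge in $L^1$ to $Y(A)Y(B)$. Only finitely many translates of $B$ meet $A$. By induction we obtain:
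\begin{description}
\item{(H)} $Y(A_1)\cdots Y(A_m)$ belongs to the closed convex hull in $L^1$ of the variables $Y(C)$, where $C$ is a disjoint union of translates of $A_1,\ldots,A_m$.
\end{description}
Such sets $C$ satisfy $|C|=\sum_l|A_l|$ and $|\partial C|\leq\sum_l|\partial A_l|$.

{\em Step 1.} Let $|A|=k$ and $|\partial A|=o(k)$. By (\ref{eq:E1}), $EY(A)\to\gamma$. If $X$ is ergodic, $Y(A)$ is constant. In general, (H) and (\ref{eq:E2}) give $EY(A)^2\to\gamma^2$. In both cases $Y(A)\to\gamma$ in $L^1$. This holds for every such sequence of sets, so (H) yields, for fixed $m$,
\begin{equation}\label{eq:prod}
Y(A_1)\cdots Y(A_m)\to\gamma\ \text{ in probability,\quad if }\sum_l|A_l|=k\text{ and }\sum_l|\partial A_l|=o(k).
\end{equation}

{\em Step 2.} Let $|R|=o(k)$. Apply (\ref{eq:prod}) to $m$ copies of $R$ and one further set. We get $Y(R)^m\geq\gamma-o_P(1)$ for every $m$, so $Y(R)\to1$ in probability. Since $|Y(A)-Y(A')|\leq1-Y(A\triangle A')$, changing $o(k)$ points of a set has no effect in the limit. So (\ref{eq:prod}) holds whenever the sizes of $A_1,\ldots,A_m$ add up to $1$.

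Taking $m$ copies of a set $A$ of size $1/m$ we find $Y(A)\to\gamma^{1/m}$. If $A$ has size $s/m$, $1\leq s\leq m$, we use it together with $m-s$ sets of size $1/m$ and find $Y(A)\to\gamma^{s/m}$. Taking expectations,
\begin{equation}\label{eq:small}
Q_{v_k}(A)\to\gamma^t,\quad\text{if $A$ has rational size }t\leq1.
\end{equation}

{\em Step 3.} Let $A$ have size $t=J/m>1$, with $J,m\in\GN$. Order $A$ lexicographically and cut it into consecutive parts $A_1,\ldots,A_J$ whose cardinalities differ by at most one. Each line parallel to $\be_1$ that meets $A$ also meets $\partial A$. So every section $A\cap\{k_1=c\}$ has at most $|\partial A|$ points. The set $\partial A_l\setminus\partial A$ lies in the first two and the last two sections met by $A_l$. Hence $|\partial A_l|\leq5|\partial A|$, and a union of $s$ parts has size $s/m$.

Put $E_l=\{M_{A_l}>v_k\}$ and $p=1-\gamma^{1/m}$. By (\ref{eq:small}) and inclusion--exclusion, the probability of the intersection of any $s\leq m$ distinct events $E_l$ tends to $p^s$. Apply the Bonferroni inequalities of order $m$ to $E_1,\ldots,E_J$, and also to $J$ independent events of probability $p$. As $(1-p)^J=\gamma^t$, we obtain
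\[ \limsup_k\big|Q_{v_k}(A)-\gamma^t\big|\leq2\binom Jmp^m\leq\frac{2\,(t\ln(1/\gamma))^m}{m!}.\]
We may replace $(J,m)$ by any multiple, so the upper limit is $0$. Lemma \ref{lem:levels} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:vanHove}}

When $d\geq2$, any number of parallel cuts can be made at the cost of one.

\begin{lem}\label{lem:amp}
Let $d\geq2$ and let $X$ be strongly mixing. Fix $i$ and $r$. For $l=1,\ldots,m$ let $A_l\subset\{k_i\leq c_l\}$ and $B_l\subset\{k_i\geq c_l+r\}$ be finite sets, where $c_l\in\GZ$. Then
\[ \Big\|\prod_{l=1}^mQ(A_l\cup B_l)-\prod_{l=1}^mQ(A_l)Q(B_l)\Big\|\leq\alpha(r).\]
\end{lem}
\begin{proof}
By stationarity we may take all $c_l=0$. Choose $i'\neq i$ and put $A=\bigcup_l(A_l+ls\be_{i'})$, $B=\bigcup_l(B_l+ls\be_{i'})$. For every $s\in\GN$ we have $|Q_x(A\cup B)-Q_x(A)Q_x(B)|\leq\alpha(r)$. Let $s\to\infty$. By mixing in the direction $i'$, each of the three probabilities converges to the corresponding product over $l$.
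\end{proof}

For an integer $L>100d^2$ put $g_j=\lceil\sqrt{2^jL}\,\rceil$ and $\sigma_L=d\sum_{j\geq0}\alpha(g_j)$. If $L\geq4^{k_0}$, then $\sigma_L\leq2d\sum_{k\geq k_0}\alpha(2^k)$. So $\sigma_L\to0$ as $L\to\infty$.

\begin{lem}\label{lem:cantor}
Under the assumptions of Theorem \ref{th:vanHove}, every finite set $A$ contains a set $A'$ such that
\[ |A\setminus A'|\leq\frac{5d}{\sqrt L}|A|+L^d|\partial A|,\qquad\big\|Q(A')-Q(\bD(L))^{|A'|/L^d}\big\|\leq\sigma_L.\]
\end{lem}
\begin{proof}
Let $\ell_0=L$, $C_0=\{1,\ldots,L\}$, and recursively
\[ \ell_{j+1}=2\ell_j+g_j,\qquad C_{j+1}=C_j\cup(C_j+\ell_j+g_j)\subset[1,\ell_{j+1}].\]
Then $|C_k|=2^kL$ and $2^{-k}\ell_k=L+\sum_{j<k}2^{-j-1}g_j\leq L+4\sqrt L$. So the product $C_k^d$, which is a disjoint union of cubes of side $L$, fills a fraction at least $1-4d/\sqrt L$ of the cube $\bD(\ell_k)$.

Average over the translates $A+\bz$, $\bz\in\bD(\ell_k)$, with $k$ large. One of them has a fraction at least $1-5d/\sqrt L$ of its points in $C_k^d$, and by stationarity we may assume that it is $A$ itself. Let $A'$ be the union of those cubes of $C_k^d$ that are contained in $A$. Any other cube meeting $A$ contains a point of $\partial A$. This gives the first inequality.

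We now cut $A'$ in rounds, indexed by $j=k-1,\ldots,0$ and, for each $j$, by $i=1,\ldots,d$. Before round $(j,i)$ every piece lies in a translate of $C_j^{i-1}\times C_{j+1}^{d-i+1}$. We split it along the middle gap, of width $g_j$, in the direction $i$. By Lemma \ref{lem:amp}, this changes the product of $Q$ over all pieces by at most $\alpha(g_j)$. After the last round the non-empty pieces are $|A'|/L^d$ cubes of side $L$. The second inequality follows.
\end{proof}

Let $A_n\to\infty$ and $x_n\in\GR$. Put $\pi_n=1-F(x_n)$ and $q_n=Q_{x_n}(\bD(L))$, so that $1-L^d\pi_n\leq q_n\leq1-\pi_n$. Passing to a subsequence, assume that $|A_n|\pi_n\to\tau\in[0,\infty]$.

If $\tau=\infty$, we use that $|A_n'|\geq|A_n|/2$ for large $n$. Then
\[ Q_{x_n}(A_n)\leq Q_{x_n}(A_n')\leq(1-\pi_n)^{|A_n|/(2L^d)}+\sigma_L\to\sigma_L.\]
As $L$ is arbitrary,
\begin{equation}\label{eq:tauinf}
Q_{x_n}(A_n)\to0,\quad\text{if }\tau=\infty.
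\end{equation}
If $\tau<\infty$, then $\pi_n\to0$, and both differences
\[ Q_{x_n}(A_n')-Q_{x_n}(A_n)\quad\text{and}\quad q_n^{|A_n'|/L^d}-q_n^{|A_n|/L^d}\]
lie between $0$ and $(1+o(1))|A_n\setminus A_n'|\pi_n$. So by Lemma \ref{lem:cantor}
\begin{equation}\label{eq:taufin}
\limsup_n\big|Q_{x_n}(A_n)-q_n^{|A_n|/L^d}\big|\leq\sigma_L+\frac{5d\tau}{\sqrt L},\quad\text{if }\tau<\infty.
\end{equation}

Apply (\ref{eq:tauinf}) and (\ref{eq:taufin}) also to cubes $B_n$ with $|B_n|\sim|A_n|$, and let $L\to\infty$. We get $Q_{x_n}(A_n)-Q_{x_n}(B_n)\to0$. By Theorem \ref{th:defect} (i) and (\ref{eq:da}), $Q_{x_n}(B_n)=G_{\bD}(x_n)^{|B_n|}+o(1)$. Finally, the inequality
\begin{equation}\label{eq:power}
|u^a-u^b|\leq|\ln(a/b)|,\qquad u\in[0,1],\ a,b>0,
\end{equation}
allows us to replace $|B_n|$ by $|A_n|$ in the exponent. \qed

\subsection{Proof of Corollary \ref{cor:index}}

Suppose that (\ref{eq:doubling}) holds, which is necessary in (i) and true in (ii). Since $F(F_*-)=1$, the number $N_{\bD}(x)$ is finite for $x<F_*$ and tends to $\infty$ as $x\uparrow F_*$. Put
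\[ \theta(x)=\frac{\ln G_{\bD}(x)}{\ln F(x)}\sim\frac1{N_{\bD}(x)^d(1-F(x))},\quad\text{as }x\uparrow F_*.\]
If $\theta(x)\to\theta>0$, then $\|G_{\bD}^k-F^{\theta k}\|\to0$ as $k\to\infty$. Indeed, near $F_*$ we use (\ref{eq:power}), and on each half-line $(-\infty,x]$, $x<F_*$, both powers tend to $0$ uniformly. Conversely, if $F^\theta$ is a phantom distribution function, then evaluation on the cube $\bD(N_{\bD}(x))$ at the level $x$ gives $\theta(x)\to\theta$. This proves (i).

For (ii), take $x_n\uparrow F_*$ and cubes $A_n$ with $|A_n|(1-F(x_n))\to1$. Then $q_n^{|A_n|/L^d}\to e^{-\theta_L}$ and $Q_{x_n}(A_n)=e^{-\theta(x_n)}+o(1)$. By (\ref{eq:taufin}),
\[ \limsup_{x\uparrow F_*}\big|e^{-\theta(x)}-e^{-\theta_L}\big|\leq\sigma_L+5d/\sqrt L.\]
Letting $L\to\infty$ we see that $\theta_L$ and $\theta(x)$ converge to a common limit $\theta\in[0,1]$.

If $\theta=0$, we can choose cubes $A_n$ with $|A_n|(1-F(x_n))\to\infty$ and $G_{\bD}(x_n)^{|A_n|}\to1$. This contradicts (\ref{eq:tauinf}). So $\theta>0$, and $\|G_{\bD}^k-F^{\theta k}\|\to0$ as above. By Theorem \ref{th:vanHove}, $F^\theta$ is a shape-free phantom distribution function. \qed

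\end{document}
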